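\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bcov}{{\scriptscriptstyle\mathrm{BCOV}}}
\newcommand{\qbcov}{{\scriptscriptstyle\mathrm{Q,BCOV}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sol}{\mathbb S}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
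\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\GRR}{\mathbf{GRR}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GW}{GW}

\begin{document}

\title{A short proof of genus one mirror symmetry for Calabi--Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson, Freixas i Montplet and Mourougane proved the genus one conjecture of Bershadsky--Cecotti--Ooguri--Vafa (BCOV), and a Grothendieck--Riemann--Roch refinement of it, for Calabi--Yau hypersurfaces in projective space. We give a short proof of their theorem. Duality reduces the BCOV line bundle to the Hodge bundles of type $(p,q)$ with $p>q$, and an elementary estimate for the Picard--Fuchs equation shows that these make no contribution at the ordinary double points. Like the original proof, ours starts from the known boundary behaviour of the BCOV invariant and from Zinger's formula for the Gromov--Witten invariants. It needs neither the arithmetic Riemann--Roch theorem nor any extension of the Hodge bundles across the singular fibers.
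\end{abstract}

\subjclass[2020]{Primary: 14J32, 14J33, 58J52. Secondary: 32G20.}
\keywords{Genus one mirror symmetry, BCOV invariant, Picard--Fuchs equation}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short proof of the main theorem of Eriksson--Freixas i Montplet--Mourougane \cite{EFM22}. That theorem recovers the genus one Gromov--Witten invariants of a Calabi--Yau hypersurface from the analytic torsion of its mirror family, as predicted in \cite{BCOV}. The case of the quintic threefold is due to Fang--Lu--Yoshikawa \cite{FLY}. In every dimension, the enumerative side rests on the work of Zinger \cite{Zin}.

Throughout, we fix an integer $n\geq 4$ and put
\[
 m=n-1,\qquad N=n+1,\qquad \eps=(-1)^{m},\qquad U=\CC\setminus\mu_N .
\]

\subsection{The BCOV conjecture at genus one and its refinement}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $N$, with hyperplane class $H$. It is a Calabi--Yau manifold of dimension $m$. The $A$-side of the conjecture is the formal series
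\[
 F_1^A(T)=\nu T+\sum_{d\geq1}\GW_1(X,d)\,e^{dT},\qquad \nu=-\frac1{24}\int_X c_{m-1}(X)\,H,
\]
where $\GW_1(X,d)$ is the Gromov--Witten invariant of genus one and degree $d$.

The $B$-side concerns the mirror family $f\colon\Zcal\to U$. Its fiber $Z_\psi$ is a crepant resolution of the quotient of the Dwork hypersurface
\[
 x_0^N+\dots+x_n^N=N\psi\,x_0\cdots x_n
\]
by the group $G=\{(\xi_i)\in\mu_N^{N}:\prod\xi_i=1\}$. We write $\chi$ for the Euler characteristic of $Z_\psi$ and $\tau_\bcov(Z_\psi)$ for its BCOV invariant, a normalized product of holomorphic analytic torsions \cite{FLY,EFM21}. The conjecture says that $F_1^A$ can be extracted from $\tau_\bcov(Z_\psi)$ near $\psi=\infty$, through a change of variables $\psi\mapsto T(\psi)$ called the mirror map.

The refinement proposed in \cite{EFM22} involves the line bundle
\[
 \lambda_\bcov=\bigotimes_{p,q}\bigl(\det R^qf_*\Omega^p_{\Zcal/U}\bigr)^{(-1)^{p+q}p}.
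\]
It asks for a natural isomorphism $\lambda_\bcov^{12\kappa}\simeq(f_*K_{\Zcal/U})^{\chi\kappa}$, for some integer $\kappa\neq0$, which is given in canonical frames at infinity by $\exp(\eps F_1^A)^{24\kappa}$. For the mirror family, the natural isomorphism of \cite[\S6.1]{EFM22} is characterized, up to a constant, by being an isometry for the Quillen-BCOV and $L^2$ metrics.

\subsection{Main result}
Let $\teta_0$ and $\teta_\bcov$ be the canonical frames of $f_*K_{\Zcal/U}$ and $\lambda_\bcov$ near infinity. They come from sections whose period matrix is unipotent and triangular, see Definition~\ref{def:frames}. The mirror map is recalled in \S\ref{subsec:PF}. Norms without a subscript are $L^2$ norms.

\begin{maintheorem}[Eriksson--Freixas i Montplet--Mourougane]
Let $X$ and $f\colon\Zcal\to U$ be as above.
\begin{enumerate}
\item Near $\psi=\infty$ we have
\[
 \tau_\bcov(Z_\psi)=C\,\bigl|\exp\bigl(\eps F_1^B(\psi)\bigr)\bigr|^4
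 \left(\frac{\|\teta_0\|^{\chi/12}}{\|\teta_\bcov\|}\right)^{2},
\]
for a constant $C>0$ and a multivalued holomorphic function $F_1^B$ whose expansion is the formal series $F_1^A(T(\psi))$.
\item The refined conjecture holds up to a constant. Precisely, there is an algebraic isomorphism
$\GRR\colon\lambda_\bcov^{12}\to(f_*K_{\Zcal/U})^{\chi}$ over $U$ which is an isometry for the Quillen-BCOV and $L^2$ metrics. It is unique up to a constant of modulus one, and near $\psi=\infty$
\[
 \GRR\bigl(\teta_\bcov^{\,12}\bigr)=C'\exp\bigl(\eps F_1^B(\psi)\bigr)^{24}\,\teta_0^{\,\chi},\qquad C'\in\CC^\times .
\]
\end{enumerate}
\end{maintheorem}

In \cite{EFM22} the second part is obtained with an unspecified $\kappa$. Here $\kappa=1$, and the isomorphism is given by a formula. That article also studies the arithmetic nature of $C$ and proves a Chowla--Selberg formula. These results lie outside its Main Theorem, and we do not treat them.

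We share two substantial inputs with the original proof: the general properties of the BCOV invariant established in \cite{EFM21} (Theorem~\ref{thm:bcov}), and Zinger's formula (Theorem~\ref{thm:zinger}). What we simplify is the passage from these to the Main Theorem, which occupies Sections 2--6 of \cite{EFM22} and was adapted to the intersection of two cubics in \cite{EP}. No result of \cite{EFM22} is used.

\subsection{Overview of the proof}

\subsubsection*{One period determines the Hodge bundles}
We compute a single period of the holomorphic volume form. A classical theorem of Deligne then identifies the non-constant part of the cohomology with a hypergeometric local system. This replaces the comparison with the cohomology of the Dwork pencil, the Jacobian ring and the equivariant normal crossings model of \cite[Sec.~3]{EFM22}.

\subsubsection*{Half of the Hodge bundles suffice}
The central computation of \cite{EFM22} finds the orders, at the ordinary double points, of the classes of all the derivatives of the volume form. It uses limiting mixed Hodge structures, semi-stable reduction and the Yukawa coupling, and it depends on the parity of $m$. We avoid it. By duality, only the derivatives of order $k<m/2$ are needed, and in this range the periods grow at most logarithmically.

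This use of duality is familiar for threefolds \cite{FLY} and for surfaces \cite{AE}. The idea of reading the behaviour of Hodge bundles from the local exponents of a Picard--Fuchs equation is found in \cite{EKMZ,DHT}.

\subsubsection*{Liouville's theorem and Zinger's formula}
As in \cite{FLY}, the curvature and the boundary behaviour of $\tau_\bcov$ determine it up to a constant. The formula we obtain matches Zinger's term by term, in the form in which he stated it, so it is unnecessary to transform the latter by the hypergeometric identities of \cite{ZZ}. The same formula defines $\GRR$.

\section{The BCOV invariant and variations of Hodge structures}\label{sec:background}

This section states the general results that we quote. Let $f$ be a morphism from a projective manifold onto $\PP^1$. Suppose that over a Zariski open subset $U$ it is smooth, with Calabi--Yau fibers of dimension $m$ and Euler characteristic $\chi$. We fix a K\"ahler form with rational class on the total space. At a puncture, meaning a point of $\PP^1\setminus U$, we write $s$ for a local coordinate and put $\ell=\log|s|^{-1}$.

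\subsection{The BCOV invariant}
The Quillen-BCOV metric on $\lambda_\bcov$ depends only on the complex structure of each fiber. By the definition of $\tau_\bcov$ and \cite[Prop.~4.2]{EFM21}, there is a constant $B>0$ with
\begin{equation}\label{eq:quillen}
 \|\cdot\|_\qbcov^2=B\,\tau_\bcov\,\|\cdot\|^2 .
\end{equation}

\begin{theorem}[{\cite[Prop.~5.9, Prop.~6.8 and Thm.~B]{EFM21}}]\label{thm:bcov}\leavevmode
\begin{enumerate}
\item For local holomorphic frames $\beta$ of $\lambda_\bcov$ and $\eta$ of $f_*K_{\Zcal/U}$, the function
$\log\tau_\bcov+\log\|\beta\|^2-\frac{\chi}{12}\log\|\eta\|^2$ is harmonic.
\item At every puncture, $\log\tau_\bcov=\alpha\log|s|^2+O(\log\ell)$ for some constant $\alpha$.
\item If the only singularity of the fiber is one ordinary double point, then $\alpha=(m+1)/24$ for $m$ odd, and $\alpha=-(m-2)/24$ for $m$ even.
\end{enumerate}
\end{theorem}

The value in (3) is $\alpha=-\eps b$, where
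\begin{equation}\label{eq:b}
 b=\frac{n}{24}\quad\text{if $n$ is even},\qquad b=\frac{n-3}{24}\quad\text{if $n$ is odd}.
\end{equation}

\subsection{Three classical theorems}
Let $Q$ be the intersection form on $R^mf_*\CC$.
\begin{itemize}
\item[(D)] A polarizable complex variation of Hodge structures on $U$ is a direct sum of complex subvariations whose local systems are irreducible \cite[1.12--1.13]{Del87}.
\item[(S)] On a sector at a puncture, the norm of a flat section of $(R^mf_*\CC)_{\mathrm{prim}}$ is bounded by a power of $\ell$ \cite[Thm.~6.6]{Sch}.
\item[(PL)] Around a fiber whose only singularity is one ordinary double point, the monodromy of $R^jf_*\CC$ is trivial for $j\neq m$. For $j=m$ it is $x\mapsto x\pm Q(x,\delta)\delta$, where the vanishing class $\delta$ is real \cite[Chap.~3]{Voi}.
\end{itemize}

\section{The mirror family and its Hodge bundles}

We now describe the mirror family and trivialize its Hodge bundles over $U$. The outcome is a frame of $\lambda_\bcov^2$ which involves only half of them.

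\subsection{The geometry of the mirror family}
The invariants $u_i=x_i^N$ and $v=x_0\cdots x_n$ identify $\PP^n/G$ with the toric variety
\[
 P=\{u_0\cdots u_n=v^N\}\subset\PP^{n+1}.
\]
Its torus is $\{y_0\cdots y_n=1\}$, where $y_i=u_i/v$. Fix a projective crepant toric resolution $\widetilde P\to P$, which exists by \cite[Application~5.5]{DHZ}. The mirror family is
\[
 \Zcal=\{u_0+\dots+u_n=N\psi v\}\subset\widetilde P\times\CC,\qquad f=\psi .
\]

On a boundary orbit of $P$ we have $v=0$, and the equation says that the non-zero $u_i$ add up to zero. This defines a smooth, possibly empty, divisor of the orbit. Every boundary orbit of $\widetilde P$ submerses onto one of $P$, so $Z_\psi$ is transverse to all of them, and is therefore smooth along the boundary. On the torus, $f$ is the function $\frac1N\sum y_i$. Its critical points are the points $(\xi,\dots,\xi)$ with $\xi\in\mu_N$, and they are non-degenerate. Thus $\Zcal$ is smooth, $f$ is smooth over $U$, and each $Z_\xi$ has exactly one singularity, an ordinary double point. After choosing a smooth projective compactification over $\psi=\infty$, we are in the setting of Section~\ref{sec:background}.

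By crepancy, the divisor of $v$ on $\widetilde P$ is the reduced toric boundary. Hence
\[
 \Theta=\frac{1}{N\psi-y_0-\dots-y_n}\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}
\]
has divisor $-Z_\psi$, and its residue $\theta$ is a frame of $f_*K_{\Zcal/U}$. Finally, topological mirror symmetry gives $h^{p,q}(Z_\psi)=h^{m-p,q}(X)$, see \cite[Ex.~8.7]{BD} and \cite[Thm.~4.15]{BB}. In particular,
\begin{equation}\label{eq:euler}
 \chi=\eps\,\chi(X).
\end{equation}

\subsection{The Picard--Fuchs equation}\label{subsec:PF}
Put $e^t=(N\psi)^{-N}$. Following \cite{Zin}, define functions $I_{0,q}$ near $\psi=\infty$ by
\[
 \sum_{q\geq0}I_{0,q}(t)\,w^q=R(w,t)=e^{wt}\sum_{d\geq0}e^{dt}\,
 \frac{\prod_{r=1}^{Nd}(Nw+r)}{\prod_{r=1}^{d}(w+r)^N}.
\]
The mirror map is $T=I_{0,1}/I_{0,0}$. Comparing consecutive terms of the series gives $DR=w^ne^{wt}$, where
\[
 D=\partial_t^{\,n}-N^Ne^t\prod_{j=1}^{n}\Bigl(\partial_t+\frac jN\Bigr).
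\]
As $I_{0,q}\sim t^q/q!$, the functions $I_{0,0},\dots,I_{0,m}$ form a basis of solutions of $D$. Since $R(w,t+2\pi i)=e^{2\pi iw}R(w,t)$, the monodromy at infinity acts on them by a single unipotent Jordan block.

We have $\partial_t=-\frac1N\psi\partial_\psi$, and so $(-N)^nD(\psi g)=(\psi\partial_\psi)^n(\psi g)-\partial_\psi^ng$. The equation $D(\psi g)=0$ therefore reads
\begin{equation}\label{eq:PF}
 (\psi^N-1)\,g^{(n)}+\frac{nN}{2}\,\psi^n g^{(n-1)}+\dots=0,
\end{equation}
where the omitted terms have lower order and polynomial coefficients. It has no singular point in $U$, and it is invariant under $\psi\mapsto\xi\psi$ for $\xi\in\mu_N$. Let $\Sol$ be its local system of solutions on $U$, of rank $n$.

\begin{lemma}\label{lem:period}
The solution $I_{0,0}/\psi$ is a constant multiple of a period of $\theta$, and its analytic continuations span $\Sol$.
\end{lemma}

\begin{proof}
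The first claim is a classical computation. Let $|\psi|>1$ and $|y_2|=\dots=|y_n|=1$. The equation of $Z_\psi$ becomes $y_1^2-ay_1+a'=0$, with $|a|>2$ and $|a'|=1$. By Rouch\'e's theorem it has exactly one root in the unit disc. These roots sweep out an $m$-dimensional torus $\gamma\subset Z_\psi$. The residue theorem in $y_1$, followed by expansion in a geometric series, gives
\[
 \pm2\pi i\int_\gamma\theta=\int_{|y_1|=\dots=|y_n|=1}\Theta
 =(2\pi i)^n\sum_{d\geq0}\frac{(Nd)!}{d!^N}(N\psi)^{-Nd-1}=(2\pi i)^n\frac{I_{0,0}}{N\psi}.
\]

In the variable $z=\psi^{-N}$, the operator $D$ is hypergeometric, with exponents $0,\dots,0$ at $z=0$ and $\frac1N,\dots,\frac nN$ at $z=\infty$. The two lists are disjoint modulo $\mathbb Z$, so the monodromy is irreducible \cite[Prop.~3.3]{BH}. Thus the continuations of $I_{0,0}$ along loops in the $z$-line span all solutions. Any such loop lifts to a loop in $U$ once it is preceded by a suitable number of turns around $z=0$, and these turns do not change $I_{0,0}$. This proves the second claim.
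\end{proof}

\subsection{The Hodge bundles}
We write $\theta^{(k)}=\nabla_{\partial_\psi}^k\theta$ for the Gauss--Manin derivatives of $\theta$.

\begin{proposition}\label{prop:M}
There is a subvariation $\MM\subset(R^mf_*\CC)_{\mathrm{prim}}$, stable under complex conjugation, with the following properties.
\begin{enumerate}
\item The form $\theta$ is a section of $\Mcal=\MM\otimes\Ocal_U$, and $\gamma\mapsto\langle\gamma,\theta\rangle$ is an isomorphism $\MM^\vee\simeq\Sol$.
\item The orthogonal complement $\EE$ of $\MM$ in $\bigoplus_jR^jf_*\CC$ is a trivial local system, with constant Hodge decomposition and constant $L^2$ metric.
\item For $0\leq k\leq m$, the sections $\theta,\dots,\theta^{(k)}$ form a frame of $F^{m-k}\Mcal$ on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Decompose $(R^mf_*\CC)_{\mathrm{prim}}$ as in (D). As $h^{m,0}=1$, one summand $\MM$ contains the $(m,0)$ part. The map $\gamma\mapsto\langle\gamma,\theta\rangle$ is non-zero on the irreducible local system $\MM^\vee$, so it is injective. The elements $\gamma$ whose period solves \eqref{eq:PF} form a local subsystem. It is non-zero by the first claim of Lemma~\ref{lem:period}, and hence is all of $\MM^\vee$. By the second claim, the image is all of $\Sol$. This proves (1).

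For (2) we borrow a symmetry argument from \cite[\S4.2]{EFM22}. Suppose that the monodromy of $\MM$ were trivial around one point of $\mu_N$. By (1) and the invariance of \eqref{eq:PF}, it would be trivial around all of them, and hence around infinity, which is false. So by (PL), $\MM$ contains all the vanishing classes, and they are non-zero. They are real, so $\MM\cap\overline\MM\neq0$, and irreducibility gives $\MM=\overline\MM$.

As $\MM$ is a real and primitive subvariation, its orthogonal complements in $R^mf_*\CC$ for $Q$ and for the $L^2$ metric coincide. Thus $\EE$ is a subvariation, and its monodromy is trivial by (PL). By (D) it has a flat basis of classes of pure type. Their Lefschetz components are again flat and of pure type, so their $L^2$ products are constant by the Hodge--Riemann relations.

For (3), note that both types $(m,0)$ and $(0,m)$ occur in $\Mcal$. So for $1\leq p\leq m$ the subbundle $F^p\Mcal$ is neither $0$ nor $\Mcal$, and by irreducibility it is not flat. Griffiths transversality then forces $F^p\Mcal\neq F^{p-1}\Mcal$. Since $\Mcal$ has rank $m+1$, the bundle $F^{m-k}\Mcal$ has rank $k+1$, and it contains $\theta,\dots,\theta^{(k)}$. These sections are everywhere independent, because by (1) the determinant of $\theta,\dots,\theta^{(m)}$ in a flat basis is the Wronskian of a basis of $\Sol$.
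\end{proof}

Consequently $\Lcal_k=\Gr_F^{m-k}\Mcal$ is a line bundle for $0\leq k\leq m$, and the class $\theta_k$ of $\theta^{(k)}$ is a frame of it. In particular, $\Lcal_0=f_*K_{\Zcal/U}$ and $\theta_0=\theta$.

\subsection{Duality and the BCOV bundle}
A choice of flat bases for the Hodge components of $\EE$ gives an isomorphism
\begin{equation}\label{eq:lambda}
 \lambda_\bcov\simeq\bigotimes_{k=0}^{m}\Lcal_k^{\,\eps(m-k)}.
\end{equation}
The form $Q$ induces isomorphisms $\Lcal_k\otimes\Lcal_{m-k}\simeq\Ocal_U$, including when $2k=m$. We use them to cancel the factors with $k\geq m/2$ in the square of \eqref{eq:lambda}, and obtain
\begin{equation}\label{eq:fold}
 \lambda_\bcov^{2}\simeq\bigotimes_{0\leq k<m/2}\Lcal_k^{\,2\eps(m-2k)}.
\end{equation}
Each of these isomorphisms multiplies $L^2$ norms by a constant, by Proposition~\ref{prop:M} and the Hodge--Riemann relations.

\begin{definition}
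We let $\sigma$ be the frame of $\lambda_\bcov^2$ on $U$ which corresponds to $\bigotimes_{k<m/2}\theta_k^{\,2\eps(m-2k)}$ under \eqref{eq:fold}.
\end{definition}

\section{The degeneration of the Hodge bundles}

In this section we construct the canonical frames at infinity, the point of maximally unipotent monodromy (MUM). We estimate the norms of the $\theta_k$ there and at the points $\xi\in\mu_N$, where the fiber has an ordinary double point (ODP). Both estimates come from one lemma.

\subsection{Norms and periods}

\begin{lemma}\label{lem:norm}
On a sector at a puncture, let $v_j$ be a section of $F^{m-j}\Mcal$ for $0\leq j\leq k$. Assume that:
\begin{enumerate}
\item every period of every $v_j$ is bounded by a power of $\ell$;
\item for some flat sections $\gamma_0,\dots,\gamma_k$ of $\MM^\vee$, the leading principal minors of the matrix $(\langle\gamma_q,v_j\rangle)$ are bounded away from zero.
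\end{enumerate}
Then the classes $[v_j]\in\Lcal_j$ satisfy $\log\|[v_j]\|=O(\log\ell)$.
\end{lemma}

\begin{proof}
The Hodge decomposition is orthogonal, so $V_j=v_0\wedge\dots\wedge v_j$ has norm $\|[v_0]\|\cdots\|[v_j]\|$. We have
\[
 \frac{\bigl|\det(\langle\gamma_q,v_i\rangle)_{q,i\leq j}\bigr|}{\|\gamma_0\|\cdots\|\gamma_j\|}
 \leq\|V_j\|\leq\|v_0\|\cdots\|v_j\| .
\]
The coordinates of $v_i$ in a flat basis are periods, so $\|v_i\|$ is bounded by a power of $\ell$, by (1) and (S). So is $\|\gamma_q\|$, since $Q$ identifies $\MM^\vee$ with $\MM$, isometrically up to a constant. With (2) we get $\log\|V_j\|=O(\log\ell)$ for all $j\leq k$. Now subtract consecutive estimates.
\end{proof}

\subsection{Canonical trivializations at the MUM point}
For $p\geq1$, define $I_{p,q}=\partial_t(I_{p-1,q}/I_{p-1,p-1})$. As in \cite{ZZ}, we can write
\[
 \sum_qI_{p,q}\,w^q=w^pe^{wt}R_p(w,e^t),
\]
with $R_p(w,x)$ holomorphic near $(0,0)$ and $R_p(w,0)=1$. This is clear for $p=0$. For the induction, take $R_{p+1}=(1+w^{-1}x\partial_x)\bigl(R_p(w,x)/R_p(0,x)\bigr)$, which is holomorphic because the quotient equals $1$ on $w=0$. It follows that $I_{p,q}=0$ for $q<p$, that $I_{p,p}$ is a convergent series in $e^t$ with constant term $1$, and that $I_{p,q}=O(|t|^q)$.

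Near infinity, define sections $\vartheta_k$ of $F^{m-k}\Mcal$ by
\[
 \vartheta_0=\psi\theta/I_{0,0},\qquad \vartheta_k=(\nabla_{\partial_t}\vartheta_{k-1})/I_{k,k}\quad(1\leq k\leq m).
\]
Let $\gamma_0,\dots,\gamma_m$ be the multivalued flat basis of $\MM^\vee$ with $\langle\gamma_q,\psi\theta\rangle=I_{0,q}$. By induction,
\begin{equation}\label{eq:triangular}
 \langle\gamma_q,\vartheta_k\rangle=I_{k,q}/I_{k,k},\qquad\text{which is $0$ for $q<k$ and $1$ for $q=k$.}
\end{equation}

\begin{definition}[{cf. \cite[\S5.2 and \S6.2]{EFM22}}]\label{def:frames}
The canonical frame $\teta_k$ of $\Lcal_k$ is the class of $\vartheta_k$. The canonical frame $\teta_\bcov$ of $\lambda_\bcov$ corresponds to $\bigotimes_{k=0}^m\teta_k^{\,\eps(m-k)}$ under \eqref{eq:lambda}.
\end{definition}

\begin{proposition}\label{prop:MUM}
Put $J_p=I_{p,p}/\psi$. Near infinity, the following hold.
\begin{enumerate}
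\item We have $\theta_k=(-N)^kJ_0\cdots J_k\,\teta_k$ and $\log\|\theta_k\|=O(\log|\psi|)$.
\item There is a constant $c\neq0$ such that
\[
 \sigma=c\prod_{p<m/2}J_p^{\,2\eps a_p}\cdot\teta_\bcov^{\,2},\qquad\text{where}\quad
 a_p=\sum_{p\leq k<m/2}(m-2k)=\Bigl\lfloor\frac{(n-2p)^2}{4}\Bigr\rfloor .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The formula in (1) follows by induction, since $\nabla_{\partial_t}$ induces the $\Ocal_U$-linear map $\Lcal_{k-1}\to\Lcal_k$ sending $\theta_{k-1}$ to $-\psi\theta_k/N$. By \eqref{eq:triangular}, Lemma~\ref{lem:norm} applies to the $\vartheta_k$. Hence $\log\|\teta_k\|=O(\log\log|\psi|)$, and the estimate in (1) follows.

For (2), let $e_0,\dots,e_m$ be the basis of $\MM$ dual to the $\gamma_q$, and let $\MM_k$ be the span of $e_k,\dots,e_m$. By \eqref{eq:triangular},
\begin{equation}\label{eq:weight}
 \vartheta_k\equiv e_k\mod \MM_{k+1}\otimes\Ocal .
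\end{equation}
The logarithm $\Ncal$ of the monodromy is a single nilpotent Jordan block, and $\MM_k$ is an invariant subspace of codimension $k$. Hence $\MM_k$ is the image of $\Ncal^k$. As $\Ncal$ is skew for $Q$ and $\Ncal^{m+1}=0$, we have $Q(\MM_i,\MM_j)=0$ for $i+j>m$. Therefore
\[
 Q(\teta_k,\teta_{m-k})=Q(\vartheta_k,\vartheta_{m-k})=Q(e_k,e_{m-k})
\]
is constant. So \eqref{eq:fold} sends $\teta_\bcov^{\,2}$ to a constant multiple of $\bigotimes_{k<m/2}\teta_k^{\,2\eps(m-2k)}$, and (2) follows from (1).
\end{proof}

\begin{remark}
These frames are intrinsic up to constants. Indeed, $\MM_k$ is the step $W_{2(m-k)}$ of the monodromy weight filtration. Thus \eqref{eq:weight} says that the Hodge and weight filtrations are opposite, and that $\teta_k$ corresponds to a flat generator of $\Gr^W_{2(m-k)}\MM$. The Hodge numbers of $Z_\psi$ show that $\EE$ only has classes of type $(p,p)$, so its flat frames have the same property. This is the defining property of the distinguished trivializations in the refined conjecture.
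\end{remark}

\subsection{Behaviour at the ODP points}

\begin{proposition}\label{prop:ODP}
Let $\xi\in\mu_N$ and $s=\psi-\xi$. If $k<m/2$, then $\log\|\theta_k\|=O(\log\ell)$ as $s\to0$.
\end{proposition}

\begin{proof}
We check the two hypotheses of Lemma~\ref{lem:norm} for $v_j=\theta^{(j)}$, $j\leq k$. The periods of $v_j$ are the derivatives $g^{(j)}$ of the solutions of \eqref{eq:PF}. Near $\xi$ that equation takes the form
\begin{equation}\label{eq:local}
 s\,g^{(n)}+h_1(s)\,g^{(n-1)}+\dots+h_n(s)\,g=0,\qquad h_1(0)=n/2,
\end{equation}
with holomorphic coefficients $h_i$.

The vector $Y=(g,\dots,g^{(n-1)})$ satisfies $Y'=(A/s+O(1))Y$, where the constant matrix $A$ has a single non-zero row and trace $-n/2$. So $A$ is diagonalizable with eigenvalues $0$ and $-n/2$, and it has operator norm $n/2$ in an eigenbasis. Gr\"onwall's inequality along rays gives $g^{(n-1)}=O(|s|^{-n/2})$ on sectors. If $j<m/2$, then $g^{(j)}$ is obtained from $g^{(n-1)}$ by $n-1-j\geq n/2$ integrations. Hence $g^{(j)}=O(\ell)$, which is the first hypothesis.

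Next, differentiating \eqref{eq:local} $r$ times at $s=0$ expresses $(r+n/2)\,g^{(n-1+r)}(0)$ in terms of lower derivatives. So there is a formal power series solution with any prescribed values of $g(0),\dots,g^{(n-2)}(0)$. It converges, because the system for $Y$ has a simple pole \cite[Chap.~4, Thm.~3.1]{CL}. In particular, there are holomorphic solutions $g_q=s^q/q!+O(s^{n-1})$ for $0\leq q\leq k$. The period matrix $(g_q^{(j)})_{q,j\leq k}$ tends to the identity, which gives the second hypothesis.
\end{proof}

\section{The BCOV invariant of the mirror family}

We can now determine $\tau_\bcov$ on all of $U$. Rewriting the result in the canonical frames will prove the first part of the Main Theorem.

\subsection{A Kronecker limit formula}

\begin{theorem}\label{thm:global}
With $b$ as in \eqref{eq:b}, there is a constant $C_0>0$ such that, on $U$,
\[
 \tau_\bcov(Z_\psi)=C_0\,|\psi^N-1|^{-2\eps b}\,\frac{\|\theta\|^{\chi/6}}{\|\sigma\|}.
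\]
\end{theorem}

\begin{proof}
Locally, $\sigma$ is the square of a frame of $\lambda_\bcov$. By Theorem~\ref{thm:bcov}(1), the function
\[
 \varphi=\log\tau_\bcov+2\eps b\log|\psi^N-1|+\log\|\sigma\|-\frac\chi6\log\|\theta\|
\]
is harmonic on $U$. Up to a constant, its last two terms are a linear combination of the functions $\log\|\theta_k\|$ with $k<m/2$. At a point of $\mu_N$, Theorem~\ref{thm:bcov}(3) and Proposition~\ref{prop:ODP} therefore give $\varphi=O(\log\ell)=o(\log|s|^{-1})$, so the singularity is removable. At infinity, Theorem~\ref{thm:bcov}(2) and Proposition~\ref{prop:MUM}(1) give $\varphi=O(\log|\psi|)$. A harmonic function on $\CC$ with this growth is constant.
\end{proof}

\subsection{Zinger's theorem}
The relation $(1+NH)\,c(X)=(1+H)^N$ gives
\begin{equation}\label{eq:chern}
 \chi(X)=N+\frac{(1-N)^N-1}{N},\qquad \nu=\frac{\chi(X)}{24N}-\frac{nN}{48}.
\end{equation}
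With these values and those of $b$ and $a_p$, the following is \cite[Thm.~2]{Zin}. The integer denoted there by $n$ is our $N$.

\begin{theorem}[Zinger]\label{thm:zinger}
For $T=I_{0,1}/I_{0,0}$, there is an identity of formal series
\begin{equation}\label{eq:zinger}
 F_1^A(T)=\nu t+\frac{\chi(X)}{24}\log I_{0,0}-\frac b2\log(1-N^Ne^t)-\frac12\sum_{p<m/2}a_p\log I_{p,p}.
\end{equation}
\end{theorem}

\subsection{Genus one mirror symmetry}

\begin{proof}[Proof of the Main Theorem, part (1)]
Let $F_1^B(\psi)$ be the right hand side of \eqref{eq:zinger}. It is a multivalued holomorphic function near infinity, and its expansion is $F_1^A(T(\psi))$. We substitute
\[
 t=-N\log(N\psi),\qquad 1-N^Ne^t=\psi^{-N}(\psi^N-1),\qquad I_{p,p}=\psi J_p .
\]
By \eqref{eq:chern}, the resulting coefficient of $\log\psi$ is
\[
 -N\nu+\frac{\chi(X)}{24}+\frac{Nb}2-\frac12\sum_{p<m/2} a_p
 =\frac12\Bigl(\frac{nN^2}{24}+Nb-\sum_{p<m/2}a_p\Bigr).
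\]
It vanishes, since
\[
 \sum_{p<m/2}a_p=
 \begin{cases}
 \sum_{j=1}^{n/2}j^2=Nn(n+2)/24&\text{for $n$ even},\\[3pt]
 \sum_{j=1}^{(n-1)/2}j(j+1)=N(n-1)(n+3)/24&\text{for $n$ odd}.
 \end{cases}
\]
Using \eqref{eq:euler}, we conclude that for a constant $c_1\neq0$,
\begin{equation}\label{eq:F}
 \exp\bigl(\eps F_1^B\bigr)^{24}=c_1\,(\psi^N-1)^{-12\eps b}\,J_0^{\,\chi}\prod_{p<m/2}J_p^{-12\eps a_p}.
\end{equation}
On the other hand, Theorem~\ref{thm:global} and Proposition~\ref{prop:MUM} give
\[
 \tau_\bcov(Z_\psi)=\frac{C_0}{|c|}\,\Bigl|(\psi^N-1)^{-12\eps b}\,J_0^{\,\chi}\prod_{p<m/2}J_p^{-12\eps a_p}\Bigr|^{1/6}\,
 \frac{\|\teta_0\|^{\chi/6}}{\|\teta_\bcov\|^2}.
\]
Together with \eqref{eq:F}, this is the required formula.
\end{proof}

\section{The refined BCOV conjecture}

The refinement follows by reading Theorem~\ref{thm:global} as an isometry of line bundles.

\begin{proof}[Proof of the Main Theorem, part (2)]
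By \eqref{eq:b}, the number $12b$ is an integer. We may thus define an isomorphism over $U$ by
\[
 \GRR\colon\lambda_\bcov^{12}\longrightarrow(f_*K_{\Zcal/U})^{\chi},\qquad
 \sigma^6\longmapsto(BC_0)^6\,(\psi^N-1)^{-12\eps b}\,\theta^{\chi}.
\]
It is algebraic. Indeed, so are $\theta$, $\nabla$ and $Q$, and the single-valued flat sections used in \eqref{eq:lambda} are algebraic because the Gauss--Manin connection is regular \cite{Del70}.

By \eqref{eq:quillen} we have $\|\sigma\|_\qbcov=B\,\tau_\bcov\|\sigma\|$, so Theorem~\ref{thm:global} says exactly that $\GRR$ is an isometry. The ratio of two holomorphic isometries is a holomorphic function of modulus one, and hence a constant. This proves uniqueness.

Finally, Proposition~\ref{prop:MUM} gives
\[
 \GRR\bigl(\teta_\bcov^{\,12}\bigr)=\Bigl(\frac{BC_0}{c}\Bigr)^{6}(\psi^N-1)^{-12\eps b}\,J_0^{\,\chi}\prod_{p<m/2}J_p^{-12\eps a_p}\cdot\teta_0^{\,\chi},
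\]
and we conclude by \eqref{eq:F}.
\end{proof}

\begin{remark}
The uniqueness argument applies to every tensor power, and after pulling back to any connected complex manifold, since both metrics are defined fiber by fiber. So $\GRR$ is compatible with base change up to a constant of modulus one. Likewise, the isometry that \cite[\S6.1]{EFM22} obtains from the arithmetic Riemann--Roch theorem equals $\GRR^{\otimes\kappa}$ up to such a constant, and part (2) holds for it with all exponents multiplied by $\kappa$.
\end{remark}

\end{document}
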